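# Exact Tradeoffs between Working Memory and Risk in Gaussian Sequence Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rate distortion theory determines how many bits are needed to store an estimator. We determine how many are needed to compute it. An algorithm with $B$ bits of memory makes $p$ passes over $n$ Gaussian observations in $\mathbb R^d$. For any i.i.d. prior and any bounded additive loss, we show that the optimal risk converges to the value of a one-dimensional sequential sampling problem with budget $2pB/(d\log_2 n)$. The formula is exact for one pass and for a growing number of passes. The converse rests on a sharp, dimension-free bound on the Fisher information held in memory. For any number of passes, we also obtain the minimax risk, with its exact constant, over Euclidean balls, Sobolev ellipsoids and sparse nonnegative vectors.

## 1 Introduction

Minimax theory measures the difficulty of an estimation problem by the risk of the best procedure, however expensive that procedure may be. When computation is limited, the object of interest becomes a curve, giving the smallest risk attainable within each budget. Exact curves are rare, since they require computational lower bounds that are correct down to the constant.

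Zhu and Lafferty [17, 18] found such a curve for the number of bits that describe the final estimate, by combining Pinsker's theorem with rate distortion theory. Their motivation was the space used by a procedure, for example on board a telescope. Their encoder, however, sees all the data at once and may use unlimited space before writing its answer. A device that processes a stream must fit every intermediate result into its memory.

This paper gives the exact tradeoff when the whole computation is charged. The answer is governed by an exchange rate. With $p$ passes over $n$ observations, $B$ bits of memory are worth
$$k=\frac{2pB}{\log_2 n}\tag{1.1}$$
coordinates of each observation, chosen adaptively. One direction is natural, because a running sum occupies about $\frac12\log_2n$ bits. The main work is to show that no joint encoding, nonlinear update or use of extra passes does better.

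The result is a coding theorem for working memory. As in Shannon's theorem, the source and the loss are arbitrary, and the optimal distortion solves a problem about a single letter. Here that problem belongs to sequential analysis: how to spend a limited sampling budget on one unknown mean. Previously, the streaming risk for a Euclidean ball was known up to constant factors, for one pass and squared error [16].

Section 2 formulates the problem. Section 3 states the coding theorem and the information inequality behind it. Section 4 gives three exact minimax tradeoffs, and Section 5 discusses related work and open cases. The proofs are in the appendix.

## 2 Background and problem formulation

We observe independent $X_1,\dots,X_n\sim\mathcal N(\theta,I_d)$. Logarithms are natural unless a base is shown.

Consider first the ball $\|\theta\|^2\le c^2d/n$, with the normalized loss $(n/d)\|\hat\theta-\theta\|^2$. As $d\to\infty$, the minimax risk tends to Pinsker's value $c^2/(1+c^2)$ [14]. If the estimate must be described with $b$ bits per coordinate, the bound becomes [17]
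$$\frac{c^2}{1+c^2}+\frac{c^4}{1+c^2}\,2^{-2b}.\tag{2.1}$$

To charge for intermediate results, define an $(n,B,p)$ *streaming code* as follows. The code keeps a state in $\{1,\dots,2^B\}$ and reads the data $p$ times in the same order. In pass $i$ it makes the updates
$$M_{i,t}=\phi_{i,t}(M_{i,t-1},X_t,\omega),\qquad t=1,\dots,n,$$
starting from $M_{1,0}=1$ and $M_{i,0}=M_{i-1,n}$. Its output is $\psi(M_{p,n},\omega)$. The maps are arbitrary measurable functions, and $\omega$ is a random seed independent of the data. The clock and the seed are not charged.

We study two risks. The minimax risk over a set $\Theta$ is
$$R_n(B,p,\Theta)=\inf_{\text{codes}}\ \sup_{\theta\in\Theta}\mathbb E\|\hat\theta-\theta\|^2 .$$
For the Bayes risk, let $\pi$ be any distribution on $\mathbb R$, and let $\ell(u,a)\in[0,1]$ be any measurable loss. Draw the $\sqrt n\,\theta_j$ independently from $\pi$, so that the full data have a nondegenerate signal-to-noise ratio. Set
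$$r_n(B,p)=\inf_{\text{codes}}\ \mathbb E\,\frac1d\sum_{j=1}^d\ell(\sqrt n\,\theta_j,\hat a_j).$$

The single-letter problem concerns one mean $u\sim\pi$. A *sampling plan* has some finite number $N$ of stages. At stage $i$ it chooses an effort $\alpha_i\in[0,1]$, using earlier observations and independent randomness, and observes
$$Y_i\sim\mathcal N(\alpha_iu/N,\ \alpha_i/N).$$
It then takes an action $a$. Define
$$D_{\rm peak}(\beta)=\inf\Big\{\mathbb E\,\ell(u,a):\ \max_i\mathbb E\alpha_i\le\beta\Big\},\qquad
D_{\rm avg}(\beta)=\inf\Big\{\mathbb E\,\ell(u,a):\ \frac1N\sum_i\mathbb E\alpha_i\le\beta\Big\},$$
where the infima range over all $N$ and all plans. For $\beta\ge1$, both equal the unconstrained Bayes risk for one observation from $\mathcal N(u,1)$.

## 3 Main results

We work in the regime
$$n\to\infty,\qquad \frac{B}{d+\log n}\to\infty,\qquad \frac kd\to\beta\in(0,\infty).\tag{3.1}$$
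With one pass, this just says that $d\to\infty$ and $B\sim\frac\beta2d\log_2n$. No relation between $d$ and $n$ is needed.

**Theorem 3.1.** *Under (3.1), for every prior $\pi$ and loss $\ell$,*
$$D_{\rm avg}(\beta)\le\liminf r_n(B,p)\le\limsup r_n(B,p)\le D_{\rm peak}(\beta).$$
*If $p=1$, then $r_n(B,p)\to D_{\rm peak}(\beta)$. If $p\to\infty$, then $r_n(B,p)\to D_{\rm avg}(\beta)$.*

Thus a single pass limits the sampling effort at every moment, while many passes limit only its total. The lower bounds start from the following inequality.

**Theorem 3.2.** *Let $\xi_1,\dots,\xi_L$, with $L\ge3$, be independent random vectors satisfying*
$$\mathbb E\,e^{\langle x,\xi_t\rangle}\le e^{\|x\|^2/2}\quad\text{for all }x.\tag{3.2}$$
*Run a deterministic $(L,B,p)$ streaming code on them, and let $Z$ list its states at the ends of the passes. Then $W=\sum_t\xi_t$ satisfies*
$$\mathbb E\|\mathbb E(W\mid Z)\|^2\le(1+\delta_L)\,\frac{2pBL}{\log_2L},\qquad \delta_L=C\,\frac{\log\log L}{\log L},$$
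*where $C$ is universal.*

In the Gaussian model, take $\xi_t=X_t-\theta$ and fix the seed. Then $\mathbb E(W\mid Z)$ is the score of $Z$. The Fisher information matrix $J(\theta)$ of the memory therefore obeys
$$J(\theta)\preceq nI,\qquad \operatorname{tr}J(\theta)\le(1+\delta_n)\,nk.\tag{3.3}$$
The leading constant is attained by running sums.

Theorem 3.2 also applies to $d$ parallel streams of $n$ uniform random signs. Estimating their sums with mean squared error $\varepsilon n$ each requires $pB\ge(1-\varepsilon-o(1))\frac d2\log_2n$.

The idea of its proof is as follows. Suppose that the code acquires Fisher information at rate $\rho$ per observation. Then, on average, the current states must hold $\rho/(2r)$ nats about the observation read $r$ steps earlier, given what preceded it. Summing over $r$ gives $\frac\rho2\log L$ nats.

A bound on Fisher information does not by itself determine the risk for a general prior and loss. For Theorem 3.1, we record the states at the boundaries of many blocks of the stream. We show that the likelihood of this record, as a function of one coordinate, is close to that of a Brownian motion observed for an adaptively chosen time. Theorem 3.2 bounds that time.

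### 3.1 A sequential coding method

The upper bounds come from running a sampling plan on every coordinate. We may take its efforts in $\{0,1\}$; see Section A.4. Fix a small $\eta>0$.

**Step 1. Scheduling.** Divide the stream into $N$ blocks of length $\lfloor n/N\rfloor$. For each coordinate, assign a different block to each stage.

**Step 2. Accumulation.** When $\alpha_i=1$, the coordinate borrows a counter for the assigned block. Each observation is rounded at random, without bias, to a multiple of $1/\log n$, and is added to the counter. The running total is clipped to $\pm\sqrt n\log n$.

**Step 3. Quantization.** At the end of the block, divide the total by $\sqrt n$, clip it to $\pm1/\eta$, and round it down to a multiple of $\eta$. Store the result and release the counter.

**Step 4. Decoding.** Add to the stored value a uniform variable on $[0,\eta]$ taken from the seed. Give the sum to the plan as $Y_i$.

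**Remark 1.** A counter takes $\frac12\log_2n+O(\log\log n)$ bits. All the stored values together take $O(d)=o(B)$ bits.

**Remark 2.** The method needs no large codebook. The codes used in Section 4 are of the same kind, and use only fresh coin flips.

## 4 Exact minimax tradeoffs

For Euclidean balls and Sobolev ellipsoids, the optimal allocation of effort can be fixed in advance. The risk then depends on memory and passes only through their product. For $m,c>0$, let
$$\Theta(m,c)=\Big\{\theta\in\ell_2:\sum_jj^{2m}\theta_j^2\le c^2\Big\},$$
$$P(n,k)=\inf\Big\{c^2\kappa^2+\sum_j\frac{(1-\kappa j^m)_+^2}{\nu_j}\ :\ \kappa>0,\ 0\le\nu_j\le n,\ \sum_j\nu_j\le nk\Big\},$$
with $0/0=0$. Here $\nu_j$ is the number of observations spent on coordinate $j$.

**Theorem 4.1.** *(a) Let $\Theta=\{\|\theta\|^2\le c^2d/n\}$. Under (3.1), for any sequence $p$,*
$$\frac nd\,R_n(B,p,\Theta)\to\frac{c^2}{1+c^2\min(\beta,1)}.$$

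*(b) Let $d=\infty$ and $d_*=\min\{n^{1/(2m+1)},(nk)^{1/(2m+2)}\}$. If $n\to\infty$ and $B/d_*\to\infty$, then*
$$R_n(B,p,\Theta(m,c))\sim P(n,k).$$
*In this regime, the unconstrained Pinsker risk is attained if and only if $\liminf k/d_{\rm P}\ge1$, where*
$$d_{\rm P}=\big(c^2n(m+1)(2m+1)/m\big)^{1/(2m+1)}.$$
*If $k=o(d_{\rm P})$, then*
$$R_n(B,p,\Theta(m,c))\sim(m+1)\,c^2\left(\frac{m\log_2n}{2(m+1)^2c^2\,npB}\right)^{m/(m+1)}.$$

Part (a) is the working-memory counterpart of (2.1). In one pass, the Pinsker value is reached at $\frac12\log_2n$ bits per coordinate, and not before.

For sparse vectors, adaptivity is essential and the cost of working memory can be polynomial. Let $\Theta_s$ be the set of vectors in $[0,1]^d$ with at most $s\ge1$ nonzero entries. These are the nearly black objects of [8]. Put $\bar n=npB/d$ and $\lambda=\log(nd)$.

**Theorem 4.2.** *Suppose that $n\to\infty$, $(s+\lambda)\lambda=o(B)$, $pB=o(d)$ and $\lambda=O(\log\bar n)$. Then*
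$$R_n(B,p,\Theta_s)\sim\frac{s\log_2\bar n}{e\,\bar n}.$$

Without constraints the risk is $O(s\lambda/n)$, and an estimate of that accuracy can be stored in $O(s\lambda)$ bits. For example, let $d=n$, $s=n^{0.1}$, $B=n^{0.5}$ and $p=1$. The memory is then far larger than the answer, yet the risk is inflated by a factor of order $\sqrt n$.

## 5 Discussion and future work

The closest earlier result is due to Wu, Wang and Deng [16]. They determine the one-pass minimax risk over the unit ball up to constant factors, reusing workspace across groups of coordinates. Their lower bound follows from
$$\operatorname{tr}J\le \frac{2n(2B\log2+d)}{\log(n+2)},$$
which they prove by Gaussian smoothing. Inequality (3.3) has the optimal constant, allows any number of passes, and has no term in $d$. That term dominates when $B\ll d$, as in Theorem 4.2. We share with [16] the device of freezing the state after the stream ends.

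The logarithmic cost of summing a random stream was discovered by Braverman, Garg and Woodruff [5]. Our proof uses their idea of adding up the information that a state holds about each earlier input. Braverman et al. [6] proved a bound of order $(\log n)/p$ for $p$ passes, and conditioning on the states between passes comes from their work. Neither paper gives the constant. The martingale test functions in Section A.1 replace their reductions. Bounding the score of a message through its entropy is familiar from Barnes, Han and Özgür [2]. Berg, Ordentlich and Shayevitz [3] survey the area and point out the lack of completely known sample–memory curves.

Polynomial memory and communication lower bounds for sparse problems appear in [4, 9, 15], without exact constants. Our proof of Theorem 4.2 borrows from adaptive sensing. Summing divergences over the position of a spike follows [1, 7], and screening by sequential probability ratio tests follows [12].

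Several cases remain open.

- For fixed $p\ge2$ and a general prior, Theorem 3.1 gives only the two bounds.
- We do not determine the constant when $B$ is of the order of $d$, or of $d_*$. There, stored answers compete with counters for space.
- We do not know whether the exchange rate (1.1) survives when each pass may read the data in a different order.

## Appendix A. Proofs

Throughout, $K=pB\log2$. If $\xi$ satisfies (3.2) and $\mathcal G$ is any $\sigma$-field, then
$$\mathbb E\|\mathbb E(\xi\mid\mathcal G)\|^2\le2I(\xi;\mathcal G).\tag{A.1}$$
Indeed, by the Donsker–Varadhan formula, a law with mean $y$ has divergence at least $\sup_x\{\langle x,y\rangle-\|x\|^2/2\}=\|y\|^2/2$ from the law of $\xi$.

### A.1 Proof of Theorem 3.2

Let $T_t=(M_{1,t},\dots,M_{p,t})$ for $t\le L$, and let $T_t=T_L=Z$ for $t>L$. Each $T_t$ has entropy at most $K$. Put $\mathcal F_t=\sigma(Z,\xi_1,\dots,\xi_t)$.

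The event $Z=z$ holds exactly when, for every $i$, pass $i$ started from $z_{i-1}$ ends at $z_i$, where $z_0=1$. Hence $T_t$ is $\mathcal F_t$-measurable, and the law of $(\xi_{t+1},\dots,\xi_L)$ given $\mathcal F_t$ depends only on $(Z,T_t)$. Define
$$b_t=\mathbb E(\xi_t\mid\mathcal F_{t-1}),\qquad g_t=\mathbb E\Big(\sum_{s>t}\xi_s\,\Big|\,\mathcal F_t\Big),\qquad \Delta_t=g_{t-1}-g_t-b_t,$$
and set all three to zero for $t>L$. Both $g_t$ and $b_{t+1}$ are functions of $(Z,T_t)$. The $\Delta_t$ are martingale differences. We must bound $A=\mathbb E\|g_0\|^2$.

*A variance identity.* By independence and the chain rule, $\sum_tI(\xi_t;\mathcal F_{t-1})\le H(Z)\le K$. So (A.1) gives $\sum_t\mathbb E\|b_t\|^2\le2K$. Write
$$a=\sum_t\mathbb E\langle\xi_t,\Delta_t\rangle,\qquad V=\sum_t\mathbb E\|\Delta_t\|^2.$$
The martingale $\mathbb E(W\mid\mathcal F_t)$ starts at $g_0$, ends at $W$, and has increments $\xi_t-b_t-\Delta_t$. Therefore
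$$\mathbb E\|W\|^2-A=\sum_t\mathbb E\|\xi_t\|^2-\sum_t\mathbb E\|b_t\|^2-2a+V.$$
Since $\mathbb E\|W\|^2=\sum_t\mathbb E\|\xi_t\|^2$, we obtain
$$2a-V\ge A-2K.\tag{A.2}$$

*The information held about recent inputs.* Fix $1\le N\le L$. For $1\le s\le L$ and $0\le r\le N$, let
$$m_{s,r}=\mathbb E(\xi_s\mid\mathcal F_{s-1},T_{s+r-1}),\qquad Q=\sum_{s,r}\mathbb E\|m_{s,r}\|^2.$$
By (A.1),
$$\tfrac12\mathbb E\|m_{s,r}\|^2\le I(\xi_s;\mathcal F_{s-1})+I(\xi_s;T_{s+r-1}\mid\mathcal F_{s-1}).$$
The first terms sum to at most $(N+1)K$. The second term vanishes if $r=0$ or $s+r-1\ge L$. For each $t<L$, the chain rule gives $\sum_{s\le t}I(\xi_s;T_t\mid\mathcal F_{s-1})\le H(T_t)\le K$. Thus
$$Q\le2K(L+N).\tag{A.3}$$

*Test functions.* For $r\ge1$, let
$$G_{s,r}=g_{s-1}-g_{s+r-1}=\sum_{i=0}^{r-1}(\Delta_{s+i}+b_{s+i}).$$
This is measurable with respect to $(\mathcal F_{s-1},T_{s+r-1})$. Hence, for any real $\gamma$,
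$$\mathbb E\|m_{s,r}\|^2\ge2\gamma\,\mathbb E\langle\xi_s,G_{s,r}\rangle-\gamma^2\,\mathbb E\|G_{s,r}\|^2.$$
We have $\mathbb E\langle\xi_s,\Delta_{s+i}\rangle=0$ for $i\ge1$, and $\mathbb E\langle\xi_s,b_{s+i}\rangle=\mathbb E\langle m_{s,i},b_{s+i}\rangle$ for $i\ge0$. By Cauchy–Schwarz, for any $\eta>0$,
$$\sum_s\mathbb E\langle\xi_s,G_{s,r}\rangle\ge a-\sqrt{2KQr},\qquad
\sum_s\mathbb E\|G_{s,r}\|^2\le(1+\eta)rV+2(1+\eta^{-1})Kr^2.$$
Taking $\gamma=1/((1+\eta)r)$ and using (A.2), we get
$$\sum_s\mathbb E\|m_{s,r}\|^2\ge\frac{A-2K}{(1+\eta)r}-2\sqrt{\frac{2KQ}r}-\frac{2K}\eta.$$
Sum over $1\le r\le N$, take $\eta=\sqrt{N/L}$, and apply (A.3):
$$\frac{A-2K}{1+\eta}\sum_{r=1}^N\frac1r\le Q+4\sqrt{2KQN}+\frac{2KN}\eta\le2KL(1+8\eta).$$
The choice $N=\lceil L/\log^2L\rceil$ gives $A\le(1+\delta_L)\,2KL/\log L$. ∎

### A.2 Block records

Divide the stream into blocks of length $L$, padding it if necessary with observations that the code ignores. Fix the seed. Let $\Pi=(\Pi_1,\Pi_2,\dots)$ list, in chronological order, the states at the ends of all blocks in all passes. Let $W_b$ be the sum of $X_t-\theta$ over block $b$.

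**Lemma A.1.**

1. *Given any initial segment of $\Pi$, the blocks are independent. The next entry changes the conditional law only of the block just read.*
2. *If $e_b$ is the likelihood ratio of $\theta'$ to $\theta$ on block $b$, then the likelihood ratio of $\Pi$ is $\prod_b\mathbb E_\theta(e_b\mid\Pi)$.*
3. *Given the data outside block $b$, the entropy of $\Pi$ is at most $K$. Moreover,*
$$\mathbb E_\theta\|\mathbb E_\theta(W_b\mid\Pi)\|^2\le(1+\delta_L)\,\frac{2KL}{\log L}.$$

*Proof.* Given the previous entry, each entry of $\Pi$ constrains just one block. So every value of an initial segment defines a product event over the blocks. This proves (1) and (2).

By (1), conditioning additionally on the other blocks does not change $\mathbb E_\theta(W_b\mid\Pi)$. With those blocks fixed, $\Pi$ is equivalent to the $p$ states at the end of block $b$. These are the end-of-pass states of an $(L,B,p)$ code on block $b$, since the intervening computation can be absorbed into the first update of each pass. Theorem 3.2 now gives (3). ∎

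### A.3 Proof of the lower bounds in Theorem 3.1

Write $D$ for either $D_{\rm peak}$ or $D_{\rm avg}$. A plan with stage length $h$ observes $\mathcal N(\alpha_iuh,\alpha_ih)$ at stage $i$.

**Lemma A.2.** *The function $D$ is continuous on $(0,\infty)$. Suppose that a plan has $N$ stages of length $h$, where $1\le Nh\le1+\varepsilon$, and meets the relevant effort constraint with budget $\beta+\varepsilon$. Then its risk is at least $D(\beta)-o(1)$ as $\varepsilon\to0$, uniformly over such plans.*

*Proof.* Replace a plan, with probability $q$, by one that never samples. This multiplies its efforts by $1-q$ and adds at most $q$ to its risk, which proves continuity.

After rescaling the observations, running the given plan at the parameter $u/\sqrt{Nh}$ is the same as running a plan with stage length $1/N$ at $u$. The divergence between the runs at $u$ and at $u/\sqrt{Nh}$ is at most $u^2\varepsilon^2/8$. So the risk and each $\mathbb E\alpha_i$ change by at most $\mathbb E\min(1,|u|\varepsilon)$. Apply continuity. ∎

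We may assume $\beta<1$. Use $N$ blocks of length $L=\lceil n/N\rceil$, and put $h=L/n$. Choose a coordinate $j$ uniformly at random. Treat $j$ and the other coordinates of $\theta$ as part of the seed, and condition on the seed.

Let $\mathbb P_u$ be the law of the data when $\sqrt n\,\theta_j=u$. Under it, the variables $\zeta_b=n^{-1/2}\sum_{t\in b}X_{t,j}$ are independent $\mathcal N(uh,h)$. Put
$$e_b=e^{u\zeta_b-u^2h/2},\qquad x_b=\mathbb E_0(\zeta_b\mid\Pi),\qquad y_b=\mathbb E_0(e_b-1\mid\Pi).$$
Fix $R$. Error terms below refer to $N\to\infty$. They are uniform over codes, seeds, $n\ge N^2$ and $|u|\le R$.

The likelihood ratio of $\Pi$ is $\Lambda_u=\prod_b(1+y_b)$. It has bounded moments of each order under $\mathbb P_0$. Hence a term that is $o_P(1)$ under $\mathbb P_0$ is also $o_P(1)$ under $\mathbb P_u$.

*Step 1: the likelihood.* A Taylor expansion gives
$$y_b=ux_b+\tfrac12u^2\,\mathbb E_0(\zeta_b^2-h\mid\Pi)+O_{L^2}(h^{3/2}).$$
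The sum $\sum_b(\zeta_b^2-h)$ is $O_{L^2}(h^{1/2})$, and so is its conditional expectation. Both $\sum_b\mathbb E_0|y_b^2-u^2x_b^2|$ and $\sum_b\mathbb E_0|y_b|^3$ are $O(h^{1/2})$. Expanding the logarithm yields
$$\log\Lambda_u=u\sum_bx_b-\frac{u^2}2\sum_bx_b^2+o_P(1).\tag{A.4}$$
Also, $\sum_bx_b^2\le\mathbb E_0(\sum_b\zeta_b^2\mid\Pi)=1+o_P(1)$.

*Step 2: embedding in Brownian motion.* Let $s_1,\dots,s_{pN}$ be the increments of the martingale $\mathbb E_0(\sum_b\zeta_b\mid\Pi_1,\dots,\Pi_i)$. Put
$$v_i=\mathbb E_0(s_i^2\mid\Pi_1,\dots,\Pi_{i-1}),\qquad A_i=v_1+\dots+v_i.$$
By Lemma A.1(1), $x_b$ is the sum of the $s_i$ over the $p$ steps that read block $b$. Let $q_b$ be the sum of $s_i^2$ over those steps.

Burkholder's inequality gives $\mathbb E_0q_b^2\le C\,\mathbb E_0x_b^4=O(h^2)$. In particular $\sum_i\mathbb E_0s_i^4=O(h)$, and so $\sum_i(s_i^2-v_i)=o_P(1)$. The variables $x_b^2-q_b$ are martingale transforms supported on disjoint sets of steps. They are therefore orthogonal, and each has second moment $O(h^2)$. It follows that $A_{pN}=\sum_bx_b^2+o_P(1)$.

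Skorokhod's embedding [11, Appendix I] realizes a centered variable $s$ as a Brownian motion at a randomized stopping time $\tau$, with $\mathbb E\tau=\mathbb Es^2$ and $\mathbb E\tau^2\le C\,\mathbb Es^4$. Apply it successively to the conditional law of each $s_i$. After each step, draw $\Pi_i$ from its conditional law given $s_i$ and the earlier entries.

This constructs $\Pi$, with its law under $\mathbb P_0$, from a Brownian motion $\Gamma$ and independent randomness. There are stopping times $\tau_i$ such that $\Pi_1,\dots,\Pi_i$ are known at time $\tau_i$ and $\Gamma(\tau_i)=s_1+\dots+s_i$. Doob's inequality gives
$$\mathbb P_0\big(\max_i|\tau_i-A_i|>h^{1/4}\big)=O(h^{1/2}).\tag{A.5}$$

Now let $\bar\tau$ be any uniformly bounded stopping time with $\bar\tau=\sum_bx_b^2+o_P(1)$. By (A.4), (A.5) and the continuity of Brownian paths, the ratio of $\Lambda_u$ to
$$\tilde\Lambda_u=\exp\big(u\Gamma(\bar\tau)-u^2\bar\tau/2\big)$$
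tends to one in probability. Both are bounded in $L^2$. So the measures $\mathbb P_u=\Lambda_u\mathbb P_0$ and $\mathbb Q_u=\tilde\Lambda_u\mathbb P_0$ on this space satisfy
$$\|\mathbb P_u-\mathbb Q_u\|_{\rm TV}=o(1).\tag{A.6}$$

By Girsanov's theorem, under $\mathbb Q_u$ the process $\Gamma$ has drift $u$ until $\bar\tau$ and no drift afterwards. A plan that observes a Brownian motion with drift $u$ up to time $\bar\tau$ can therefore generate $\Pi$ with its law under $\mathbb Q_u$, and output the code's action $\hat a_j$. Observing increments is enough, since the Brownian bridges between them do not depend on $u$.

*Step 3: the budget.* Let $x_b^u=\mathbb E_u(\zeta_b-uh\mid\Pi)$. Conditional independence of the blocks gives
$$x_b^u-x_b=\frac{\mathbb E_0\big((\zeta_b-uh)e_b-\zeta_b\mid\Pi\big)-x_by_b}{1+y_b}.$$
The numerator is $O(h)$ in every $L^q(\mathbb P_0)$. The factor $(1+y_b)^{-1}\le\mathbb E_0(e_b^{-1}\mid\Pi)$ has bounded moments. Thus
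$$\mathbb E_ux_b^2=\mathbb E_u(x_b^u)^2+O(h^{3/2}).$$
But $x_b^u$ is the $j$th coordinate of $n^{-1/2}\mathbb E_\theta(W_b\mid\Pi)$. Average over the seed and over $u\sim\pi$, and apply Lemma A.1(3). For $n$ sufficiently large given $N$,
$$\mathbb E\big[x_b^2\,;\,|u|\le R\big]\le(\beta+o(1))\,h\quad\text{for every }b.\tag{A.7}$$

*Step 4: the plans.* For general $p$, take $\bar\tau=\min(\tau_{pN},1)$. Use $N$ stages of length $1/N$, with $\alpha_i=\mathbf 1\{\bar\tau>(i-1)/N\}$. The average effort is at most $\bar\tau+1/N$. By (A.6) and (A.7), its expectation is at most $\beta+\pi(|u|>R)+o(1)$.

For $p=1$, we have $s_i=x_i$ and $v_i\le h$. Writing $\Lambda^{<i}=\prod_{b<i}(1+y_b)$, we also have
$$\mathbb E_ux_i^2-\mathbb E_uv_i=\mathbb E_0(\Lambda^{<i}y_ix_i^2)=O(h^{3/2}).$$
Use stages of length $h$, each of which observes the next portion of $\Gamma$. Begin with $\lceil h^{-3/4}/\beta\rceil$ preliminary stages of effort $\beta$. These reveal $\Gamma$ for a time of at least $h^{1/4}$.

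Then, at the $i$th of $N$ further stages, take $\alpha_i=v_i/h$ if $\tau_{i'}\le A_{i'}+h^{1/4}$ for all $i'<i$, and take $\alpha_i=0$ otherwise. The portion of $\Gamma$ already observed determines whether this condition holds. When it holds, that portion also determines $v_i$.

By (A.5), the total observation time $\bar\tau$ equals $A_N+o_P(1)$, so (A.6) applies. The stages have total length $1+o(1)$. By (A.6) and (A.7), every stage has expected effort at most $\beta+\pi(|u|>R)+o(1)$.

In both cases, (A.6) shows that the risk of the plan exceeds that of the code by at most $\pi(|u|>R)+o(1)$. Let $n$, $N$ and $R$ tend to infinity, in that order, and apply Lemma A.2. ∎

### A.4 Proof of the upper bounds in Theorem 3.1

By continuity of $D$, it suffices to implement a fixed plan whose budget is strictly below $\beta$.

Split each stage into $q$ substages. Sample fully in $\lceil q\alpha_i\rceil$ cyclically consecutive substages, starting from a uniformly random position. The original $Y_i$ can be generated from these observations, and each substage is used with probability at most $\mathbb E\alpha_i+1/q$. We may therefore assume that the plan has $N$ stages, efforts in $\{0,1\}$, and budget $\beta-\varepsilon$.

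Run the method of Section 3.1, independently across coordinates. For fixed $u$, the counter divided by $\sqrt n$ converges in law to $\mathcal N(u/N,1/N)$. So the value supplied in Step 4 converges to this law in total variation, as $n\to\infty$ and then $\eta\to0$. The risk and the expected efforts converge to those of the plan.

The stored values and the seed determine which coordinates need counters. By (3.1) and Remark 1, there is room for
$$k_0=(1-o(1))\,\beta d/p\to\infty$$
counters. It remains to give a schedule.

*Peak constraint.* Split the coordinates into $p$ nearly equal groups and process one group per pass. Use block $i$ for stage $i$. By the law of large numbers, the probability that a given group ever needs more than $k_0$ counters tends to zero. Abandoning such groups adds $o(1)$ to the risk.

*Average constraint, with $p\to\infty$.* Let coordinate $j$ use block $i+j \bmod N$ for stage $i$. With probability tending to one, at each stage $i$ each block is requested by at most $(\mathbb E\alpha_i+\varepsilon/2)d/N$ coordinates. Stage $i$ can then be completed in $\lceil(\mathbb E\alpha_i+\varepsilon/2)d/(Nk_0)\rceil$ passes. The total is at most
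$$(\beta-\varepsilon/2)\,d/k_0+N,$$
which is at most $p$ for large $n$. ∎

### A.5 Proof of Theorem 4.1

*Lower bounds.* For a scalar parameter with prior $\mathcal N(0,v)$ and Fisher information $J$, the van Trees inequality [10] bounds the Bayes risk below by $1/(v^{-1}+\mathbb EJ)$. Give the $\theta_j$ independent $\mathcal N(0,v_j)$ priors and apply this to each coordinate. By (3.3), the Bayes risk is at least
$$\Phi(v,\nu)=\sum_j\frac{v_j}{1+v_j\nu_j}$$
for some $\nu$ with $0\le\nu_j\le n$ and $\sum_j\nu_j\le(1+\delta_n)nk$. When $d=\infty$, we apply (3.3) to each finite set of coordinates, treating the data on the others as part of the seed.

We may project the estimate onto $\Theta$. By Cauchy–Schwarz, parameters outside $\Theta$ then contribute at most
$$C\,\mathbb P(\theta\notin\Theta)^{1/2}\Big(\sup_\Theta\|\theta\|^2+\sum_jv_j\Big)\tag{A.8}$$
to the Bayes risk.

For (a), take $v_j=(1-\varepsilon)c^2/n$. Since $d\to\infty$, (A.8) is $o(d/n)$. Convexity of $\Phi$ in $\nu$ gives the lower bound.

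For (b), note first that, with constants depending on $m$ and $c$,
$$P(n,k)\asymp d_*^{-2m}\asymp\frac{d_*}n+\frac{d_*^2}{nk},\qquad P(n,(1+\varepsilon)k)\ge\frac{P(n,k)}{1+\varepsilon}.$$
Here $d_*$ grows polynomially in $n$, and $k\ge d_*/\log n$ for large $n$. We have the identity
$$\sup_{v\ge0}\Big\{\frac v{1+v\nu}-\kappa^2j^{2m}v\Big\}=\frac{(1-\kappa j^m)_+^2}\nu.$$
Lagrange duality therefore gives $P(n,k)=\min_\nu\max_v\Phi(v,\nu)$, where $v\ge0$ ranges over $\sum_jj^{2m}v_j\le c^2$. The function $\Phi$ is continuous, concave in $v$ and convex in $\nu$, and both constraint sets are compact in the product topology. So the minimum and maximum can be exchanged.

Let $v$ be a maximizer for $k'=(1+\varepsilon)k+\log^2n$. Use the prior variances
$$v_j'=(1-\varepsilon)\min\{v_j,\ c^2j^{-2m}/\log^2n\}.$$
Bernstein's inequality gives $\mathbb P(\theta\notin\Theta)\le\exp(-c_\varepsilon\log^2n)$, so (A.8) is negligible.

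The minimum truncates at most $\log^2n$ coordinates. Raising their $\nu_j$ to $n$ produces an allocation that is feasible for $k'$. Hence
$$\Phi(v',\nu)\ge(1-\varepsilon)\big(P(n,k')-n^{-1}\log^2n\big).$$
Letting $n\to\infty$ and then $\varepsilon\to0$ proves the lower bound.

*Upper bounds.* We use the following lemma, in which $C$ is a fixed constant and $C'$ depends only on $C$.

**Lemma A.3.** *For $j\le d_0$, let weights $w_j\in[0,1]$ and integers $1\le\nu_j\le n$ be given. Suppose that, for an integer $k_0$ and some $\eta>0$,*
$$\sum_j\nu_j\le npk_0,\qquad \frac{w_j^2}{\nu_j}\le C\eta^2,\qquad n\eta^2\le C\log n,\qquad \sup_{\theta\in\Theta}\sum_{j\le d_0}\log\Big(1+\frac{\theta_j^2}{\eta^2}\Big)\le Cd_0.$$
*Then there is a $p$-pass code with $(\frac12+o(1))k_0\log_2n+C'd_0$ bits that has the following property for all $\theta\in\Theta$. With probability at most $e^{-d_0}$ it fails and outputs zero. Otherwise it outputs $\hat\theta_j=0$ for $j>d_0$, and*
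$$|\hat\theta_j-w_j(\theta_j+z_j)|\le\eta\quad\text{for }j\le d_0,$$
*where $z_j$ is centered with variance at most $(1+o(1))/\nu_j$.*

*Proof.* Each of $k_0$ counters is available for $n$ steps in each of $p$ passes. Lay these $pk_0$ time intervals end to end, and assign consecutive stretches of length $\nu_j$ to the coordinates, as in McNaughton's rule [13]. Each coordinate receives at most two runs of observations. They are disjoint because $\nu_j\le n$.

During a run, add up the observations, randomly rounded to multiples of $1/\log n$. At its end, store $w_j/\nu_j$ times the total, rounded to the nearest multiple of $\eta$. The estimate $\hat\theta_j$ is the sum of the values stored for $j$.

For each run, let $G$ be the largest absolute centered partial sum, divided by $\sqrt{\nu_j}$. These variables are independent and uniformly sub-Gaussian. So their squares sum to $O(d_0)$ with probability at least $1-e^{-d_0}$.

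Encode each integer $q$ by a self-delimiting string of length $\log_2(1+|q|)+O(\log\log(3+|q|))$. In units of $\eta$, a stored value is at most $1+|\theta_j|/\eta+\sqrt C\,G$. It therefore takes
$$O\big(1+\log(1+\theta_j^2/\eta^2)+G^2\big)$$
bits. In units of $1/\log n$, a counter is at most $\sqrt n\,(\sqrt n|\theta_j|+G)\log n$. Since $n\eta^2\le C\log n$, it takes $\frac12\log_2n+O(\log\log n)$ bits plus a term of the preceding form.

Summing these costs proves the claim. The code declares failure if it runs out of space. ∎

In both applications, take $k_0=\lfloor(2-\varepsilon)B/\log_2n\rfloor$. Then $pk_0\ge(1-\frac23\varepsilon)k$ for large $n$.

For (a), take
$$d_0=d,\qquad \nu_j=\nu=\lfloor n\min\{1,(1-\varepsilon)\beta\}\rfloor,\qquad w_j=\frac{c^2\nu}{n+c^2\nu},\qquad \eta=\frac\varepsilon{\sqrt n}.$$
The hypotheses of the lemma hold. Before the final rounding, the risk is at most
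$$(1+o(1))\,\frac dn\cdot\frac{c^2}{1+c^2\nu/n}.$$

For (b), choose $(\kappa,\nu)$ nearly optimal for $P=P(n,(1-\varepsilon)k)$. Put $w_j=(1-\kappa j^m)_+$ and $d_0=\lfloor\kappa^{-1/m}\rfloor$. Near-optimality forces $d_0\asymp d_*$. For $j\le d_0$, replace $\nu_j$ by
$$\big\lfloor(1-\varepsilon)\nu_j+\varepsilon\min\{n,(1-\varepsilon)nk/d_0\}\big\rfloor,$$
and take $\eta^2=\varepsilon^2P/d_0$. The first three hypotheses of the lemma follow from the estimates on $P$ and $k$ above. For the fourth,
$$\sum_{j\le d_0}\log\Big(1+\frac{\theta_j^2}{\eta^2}\Big)\le\sum_{j\le d_0}\Big\{2m\log\frac{d_0}j+\Big(\frac j{d_0}\Big)^{2m}\frac{\theta_j^2}{\eta^2}\Big\}=O(d_0).$$
The squared bias is at most $c^2\kappa^2$. So the risk before the final rounding is at most $(1+O(\varepsilon))P$.

In both cases $d_0=o(B)$, so the code fits in memory. Failure contributes a negligible amount, and rounding adds at most $\eta\sqrt{d_0}$ to the root mean squared error. Let $\varepsilon\to0$.

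*The explicit formulas.* Write $\kappa=x^{-m}$. With all $\nu_j=n$, the objective defining $P$ is asymptotic to
$$c^2x^{-2m}+\frac{2m^2x}{(m+1)(2m+1)n},$$
whose unique minimizer is $x=d_{\rm P}$. Attaining this minimum requires $x\sim d_{\rm P}$, and $\nu_j\sim n$ for all but $o(d_{\rm P})$ of the indices $j\le d_{\rm P}$. This is possible exactly when $\liminf k/d_{\rm P}\ge1$.

If $k=o(d_{\rm P})$, the constraints $\nu_j\le n$ are inactive, and the optimal $\nu_j$ is proportional to $w_j$. The objective is then asymptotic to
$$c^2x^{-2m}+\frac{m^2x^2}{(m+1)^2nk}.$$
Minimizing over $x$ gives the stated expression. ∎

### A.6 Proof of Theorem 4.2

Put $\mu^2=(\log_2\bar n)/\bar n$. We must show that the minimax risk is asymptotic to $s\mu^2/e$. Let $\mathbf e_j$ be the $j$th unit vector.

**Lemma A.4.** *Let $\Pi$ be the block record with $L=\lfloor\mu^{-2}\lambda^{-10}\rfloor$. Uniformly over codes, seeds and $\theta$,*
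$$\sum_{j=1}^d{\rm KL}\big(\mathbb P_\theta^\Pi\,\big\|\,\mathbb P_{\theta+\mu\mathbf e_j}^\Pi\big)\le(1+o(1))\,d.$$

*Proof.* We have $L=o(n)$, $\log L\sim\log\bar n$, and $a:=\mu\sqrt L\sim\lambda^{-5}$. Fix a block $b$, and let $G_j$ be the $j$th coordinate of $W_b/\sqrt L$. By Lemma A.1(2), this block contributes $-\mathbb E\log\mathbb E(E_j\mid\Pi)$ to the $j$th divergence, where $E_j=e^{aG_j-a^2/2}$.

Let $\bar G_j$ be $G_j$ clipped to $\pm\lambda$, and let $\bar E_j=e^{a\bar G_j-a^2/2}$. Then $\bar E_j=1+O(a\lambda)$. Call a term negligible if it is $O(e^{-\lambda^2/5})$; such terms may be summed over all blocks and coordinates.

Apply Jensen's inequality under the conditional law tilted by $\bar E_j$:
$$-\log\mathbb E(E_j\mid\Pi)\le-\log\mathbb E(\bar E_j\mid\Pi)+4a\,\mathbb E(|G_j-\bar G_j|\mid\Pi).$$
The last term has negligible mean. So does $y_j=\mathbb E(\bar E_j-1\mid\Pi)$. Since $y_j=O(a\lambda)$, the contribution of the block is at most $(\frac12+o(1))\,\mathbb Ey_j^2$ plus a negligible term.

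Let $\rho_j$ be the centered version of $\bar E_j-1-a\bar G_j$. Up to an error that is negligible in $L^2$,
$$y_j=a\,\mathbb E(G_j\mid\Pi)+\mathbb E(\rho_j\mid\Pi).$$
The $\rho_j$ are independent and bounded by $O(a^2\lambda^2)$. Condition on the other blocks. Hoeffding's lemma, (A.1) and Lemma A.1(3) give
$$\sum_j\mathbb E\,[\mathbb E(\rho_j\mid\Pi)]^2=O(a^4\lambda^4K)=o(a^2K/\log L),$$
$$\sum_j\mathbb E\,[a\,\mathbb E(G_j\mid\Pi)]^2\le(2+o(1))\,a^2K/\log L.$$
Summing over the blocks bounds the total divergence by
$$(1+o(1))\,\frac nL\cdot\frac{a^2K}{\log L}=(1+o(1))\,\frac{n\mu^2pB}{\log_2\bar n}=(1+o(1))\,d.\qquad∎$$

*Lower bound.* Consider a code with maximum risk $R\le s\mu^2$. Draw a uniform set $S$ of $s-1$ coordinates, and a uniform $j\notin S$. Let $\mathbb P$ and $\mathbb P'$ be the joint laws of $(S,j,\omega,\Pi)$ under $\theta=\mu\mathbf 1_S$ and $\theta=\mu\mathbf 1_{S\cup\{j\}}$, respectively. Since $s=o(d)$, Lemma A.4 gives ${\rm KL}(\mathbb P\|\mathbb P')\le1+o(1)$.

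Let $F=\{\hat\theta_j\le\varepsilon\mu\}$. By Markov's inequality,
$$\mathbb P(F^c)\le\frac R{\varepsilon^2\mu^2(d-s+1)}\to0.$$
Data processing gives ${\rm KL}(\mathbb P\|\mathbb P')\ge\mathbb P(F)\log(1/\mathbb P'(F))-o(1)$. Hence $\mathbb P'(F)\ge e^{-1}-o(1)$. Under $\mathbb P'$, the index $j$ is uniform on the support of $\theta$. Therefore
$$R\ge s(1-\varepsilon)^2\mu^2\,(e^{-1}-o(1)).$$

*Upper bound.* Reserve the last $\lfloor\varepsilon n\rfloor$ observations. Use the rest to screen at most $\lceil d/p\rceil$ coordinates in each pass. Round all observations at random to multiples of $1/\lambda$. The rounded noise is centered and sub-Gaussian with variance proxy $\sigma^2=1+o(1)$.

Put $\gamma=\mu/(1-\varepsilon)^2$ and $t_0=\lceil100\lambda/\gamma^2\rceil$. Then $t_0=O(\bar n)=o(n)$. The test for a coordinate tracks
$$U_t=\gamma\cdot(\text{sum of its first }t\text{ rounded observations})-\gamma^2t/2.$$
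It discards the coordinate as soon as $U_t\le-1$. It keeps the coordinate if, before that, $U_t\ge10\lambda$ or $t=t_0$. The tests are started at a constant rate $r\sim d/((1-\varepsilon)np)$, so that all finish before the reserved observations.

At the end of the last pass, each kept coordinate is estimated by its mean over the reserved observations, with running totals clipped at $\pm n^2$. All other coordinates are estimated by zero.

We first bound the risk, ignoring the memory limit. By Chernoff's bound, the probability that any zero coordinate is kept is $O(e^{-8\lambda})$. If $\theta_j=x\gamma$ with $x>1/2$, then $\exp(-(2x-1)U_t/\sigma^2)$ is a supermartingale. So this coordinate is discarded with probability at most $e^{-(2x-1)/\sigma^2}$. Since
$$\sup_{x\ge0}\,x^2\min\{1,e^{-(2x-1)/\sigma^2}\}\to e^{-1},$$
discarded coordinates contribute at most $(1+o(1))\,s\gamma^2/e$. Kept coordinates contribute $O(s/(\varepsilon n))=o(s\mu^2)$.

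Next we bound the memory. Let $T$ be the duration of the test on a zero coordinate. The overshoot below $-1$ is at most the largest of $t_0$ increments, whose mean is $O(\gamma\sqrt{\log t_0})=o(1)$. Wald's identity gives $\mathbb ET\le(2+o(1))/\gamma^2$.

At any time, the number of zero coordinates under test is a sum of independent indicators. Its mean is at most
$$r\,\mathbb ET+1\le(1+o(1))(1-\varepsilon)^3\,\frac{2B}{\log_2\bar n}.$$
Let $k_0=\lfloor2(1-\varepsilon)B/\log_2\bar n\rfloor$. The hypotheses give $s+\lambda=o(k_0)$. By Chernoff's bound and a union bound over time, at most $k_0$ tests ever run at once, except with probability $O(e^{-8\lambda})$. The state has three parts.

- Each running sum is a multiple of $1/\lambda$ of size $O(\lambda/\gamma)$. It takes $\frac12\log_2\bar n+O(\log\lambda)$ bits.
- The running tests form a subset, of size at most $k_0$, of the $O(\lambda k_0)$ most recently started coordinates. Naming this subset takes $O(k_0\log\lambda)=o(B)$ bits. The clock then determines the age of each test.
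- The list of at most $s$ kept coordinates, together with their final counters, takes $O(s\lambda)=o(B)$ bits.

The total is $(1-\varepsilon+o(1))B$. If more than $k_0$ tests run at once, or more than $s$ coordinates are kept, the code outputs zero. This adds $O(se^{-8\lambda})=o(s\mu^2)$ to the risk. Letting $\varepsilon\to0$ completes the proof. ∎
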